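\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\bPhi}{\bar\Phi}

\begin{document}

\title{Second Order Concentration around a Gaussian Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function of independent random variables whose Hoeffding terms of orders zero and one vanish, and let $\sigma^2$ be its variance. We show that if the discrete Hessian of $f$ has operator norm at most one, then $|f-\sigma Z|\le C(1+Z^2)$ for a standard normal variable $Z$ and an absolute constant $C$. Thus the exponential moment bound of G\"otze and Sambale holds for $f-\sigma Z$, with no condition on the Hilbert--Schmidt norm or on first order differences. The estimate is optimal. It yields matching upper and lower tail bounds at all levels, and it comes with a Cram\'er-type theorem.
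\end{abstract}

\maketitle

\section{Introduction}

Classical concentration inequalities on product spaces control a function by its first order differences, see \cite{BLM}. For degenerate statistics such as quadratic forms these differences are not uniformly small, and one turns to differences of second order. We begin with the setting and the main result of F.~G\"otze and H.~Sambale \cite{GS}.

Let $(\Omega,\mu)=\otimes_{i=1}^n(\Omega_i,\mu_i)$ be a product of probability spaces, with coordinates $X_1,\dots,X_n$ and expectation $\E$. The Hoeffding decomposition of $f\in L^2(\mu)$ is written
$$f=\E f+\sum_i h_i(X_i)+\sum_{i<j}h_{ij}(X_i,X_j)+\ldots=f_0+f_1+\ldots+f_n,$$
where each kernel has mean zero in each of its variables. Let $\Lambda$ be the set of pairs $\alpha=(i,y)$ with $y\in\Omega_i$. We equip it with the measure $d\alpha$ which equals $\mu_i$ on $\Lambda_i=\{i\}\times\Omega_i$. Let $x^\alpha$ be the point $x$ with $x_i$ replaced by $y$, and put $\Delta_\alpha f(x)=f(x)-f(x^\alpha)$. The gradient $\dd f$ and the matrix $\dd^{(2)}f$ of \cite{GS} have the entries
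$$\dd_if=\Big(\frac12\int_{\Lambda_i}(\Delta_\alpha f)^2d\alpha\Big)^{1/2},\qquad
\dd_{ij}f=\Big(\frac14\int_{\Lambda_i}\int_{\Lambda_j}(\Delta_\alpha\Delta_\beta f)^2d\beta\,d\alpha\Big)^{1/2}$$
for $i\ne j$, and the diagonal of $\dd^{(2)}f$ is zero.

\begin{theorem}[{\cite[Theorem 1.2]{GS}}]\label{GSthm}
Let $f=\sum_{k\ge2}f_k$ be bounded, and suppose that
\begin{equation}\label{GScond}
|\dd|\dd f||\le1\qquad\text{and}\qquad \E\|\dd^{(2)}f\|_\HS^2\le b^2 .
\end{equation}
Then $\E\exp\big(|f|/(6+2b^2)\big)\le2$.
\end{theorem}

The bound deteriorates as $b$ grows, and it must, since $f$ may have standard deviation of order $b$. A simple example suggests what this loss consists of. For Rademacher variables, the sum $X_1X_2+X_3X_4+\ldots$ with $N$ terms has $b^2=2N$ and fluctuates on the scale $\sqrt N$. By Tusn\'ady's lemma (see \cite{MZ}), however, it differs from a Gaussian variable by an error whose exponential moments are bounded in $N$. We shall show that this is true of every function whose Hessian is bounded in operator norm.

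To define the Hessian, let $\HH f(x)$ be the integral operator on $L^2(\Lambda)$ with kernel
$$\HH f(x)(\alpha,\beta)=\begin{cases}\frac12\Delta_\alpha\Delta_\beta f(x),&\alpha\in\Lambda_i,\ \beta\in\Lambda_j,\ i\ne j,\\ 0,&\text{otherwise}.\end{cases}$$
This is a signed version of $\dd^{(2)}f$. Applying the Cauchy--Schwarz inequality to each block, we have
\begin{equation}\label{norms}
\|\HH f\|_\Op\le\|\dd^{(2)}f\|_\Op\le\|\dd^{(2)}f\|_\HS=\|\HH f\|_\HS .
\end{equation}
For the uniform measure on $\{\pm1\}^n$, $\|\HH f(x)\|_\Op$ is the operator norm of the ordinary Hessian of the multilinear extension of $f$ at $x$.

Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bPhi=1-\Phi$. Our main result is the following.

\begin{theorem}\label{main}
Let $f=\sum_{k\ge2}f_k\in L^2(\mu)$ have variance $\sigma^2$, and suppose that
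\begin{equation}\label{cond}
\|\HH f\|_\Op\le1\qquad\mu\text{-almost everywhere}.
\end{equation}
Then there is a standard normal variable $Z$ on $\Omega\times[0,1]$, of which $f$ is a non-decreasing function, such that almost surely
\begin{equation}\label{coupling}
|f-\sigma Z|\le C(1+Z^2).
\end{equation}
In particular,
\begin{equation}\label{expmom}
\E\exp\big(c\,|f-\sigma Z|\big)\le2 .
\end{equation}
\end{theorem}

No Hilbert--Schmidt norm appears here. Nothing is assumed about the measures $\mu_i$, the first order differences or the degree of $f$. From \eqref{coupling} we get $\E\exp(c|f|/(1+\sigma))\le2$. Since $\sigma^2\le b^2/2$ under the second condition in \eqref{GScond}, this contains the conclusion of Theorem \ref{GSthm}, up to an absolute constant. Moreover, the tails are determined from both sides: for all $t\ge0$,
\begin{equation}\label{tails}
\mu\big(f>\sigma t+C(1+t^2)\big)\le\bPhi(t)\le\mu\big(f\ge\sigma t-C(1+t^2)\big).
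\end{equation}
Both terms of the error $1+Z^2$ are needed, see Section 7.

A first order Hoeffding term can be admitted as well. Only its individual summands have to be bounded, and their sum may be large. The next result contains Theorem \ref{main}.

\begin{theorem}\label{main2}
Let $f\in L^2(\mu)$ have mean zero and variance $\sigma^2$. Suppose that \eqref{cond} holds and that $\|h_i\|_\infty\le1$ for all $i$. Then the conclusions of Theorem \ref{main} hold. Moreover, for all $t\ge0$ with $1+t\le c\sigma$,
\begin{equation}\label{cramer}
\Big|\log\frac{\mu(f>\sigma t)}{\bPhi(t)}\Big|\le C\,\frac{(1+t)^3}{\sigma}.
\end{equation}
\end{theorem}

In particular, the Kolmogorov distance between $f/\sigma$ and $Z$ is at most $C/\sigma$.

Condition \eqref{cond} takes the place of both conditions in \eqref{GScond}. By \eqref{norms} it is weaker than the criteria by which \eqref{GScond} is checked in \cite[Theorem 6.1 and Proposition 6.2]{GS}, which require a uniform bound on $\|\dd^{(2)}f\|_\HS$. It neither implies nor follows from $|\dd|\dd f||\le1$. Some such change is unavoidable, because \eqref{expmom} with an absolute constant is false under \eqref{GScond} (Section 7). If one keeps exactly the hypotheses of Theorem \ref{GSthm}, one has the following more modest sharpening.

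\begin{proposition}\label{literal}
Under the assumptions of Theorem \ref{GSthm}, with $\rho=11/10$,
\begin{equation}\label{litlap}
\log\E e^{\lambda f}\le\frac{\rho(b^2+\rho)\lambda^2}{2(1-\rho|\lambda|)},\qquad|\lambda|<1/\rho,
\end{equation}
and $\E\exp\big(|f|/(3+2b)\big)\le2$.
\end{proposition}

The linear order in $b$ is optimal, and $\rho$ cannot be replaced by a number smaller than $1$.

\subsection{Discussion of Related Inequalities}

Under \eqref{GScond}, H.~Sambale and A.~Sinulis \cite[Corollary 1.2]{SS} obtain
$$\mu(f\ge t)\le\tfrac43\exp\big(-\tfrac1{16}\min(t^2/b^2,t)\big).$$
This already gives the order $1+b$, so only the constants in Proposition \ref{literal} are new. Theorem \ref{GSthm} was extended to higher orders in \cite{BGS}, and to operator norms by G\"otze, Sambale and Sinulis \cite{GSS}. At second order, the latter work assumes that the matrix of the suprema of $|\Delta_\alpha\Delta_\beta f|$ over the two coordinates involved has bounded operator norm, which is stronger than \eqref{cond}. Related bounds are due to R.~Adamczak and P.~Wolff \cite{AW}, Adamczak, B.~Polaczyk and M.~Strzelecki \cite{APS} and A.~Maurer \cite{M}; see also \cite{S}. For general $f$, these are upper tail bounds whose Gaussian part is governed by the mean size of a gradient, which can be much larger than $\sigma$. In \eqref{tails} the Gaussian part is exact, and there is a matching lower bound. On the discrete cube, a condition of the form \eqref{cond} is also used for Gibbs measures in \cite{AJKPV}.

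For sums of bounded independent variables we have $\HH f=0$. Theorem \ref{main2} then reduces to Cram\'er's estimate and to the quantile inequality behind the Koml\'os--Major--Tusn\'ady construction \cite{KMT,MZ}. Normal approximation through the operator norm of a Hessian goes back to the second order Poincar\'e inequalities of S.~Chatterjee \cite{C2}, which concern smooth functions and involve the gradient as well. Strong couplings are derived from Stein kernels in \cite{C3,LA}. The Cram\'er-type theorems in \cite{CFS,Z,BER} assume estimates for the terms of a Stein identity; deducing such estimates from \eqref{cond} alone is our main task. For quadratic forms in bounded variables, X.~Fang and Y.~Koike \cite{FK} proved a version of \eqref{cramer} for $t\le\sigma^{1/3}$ with an additional logarithmic term.

\subsection{Outline}

Section 2 collects properties of the difference operators. Section 3 contains the consequences of modified logarithmic Sobolev inequalities that we need, and the proof of Proposition \ref{literal}. Section 4 is the core of the paper. There we show that truncated versions of $|\dd f|^2$ are concentrated, although the first order differences are not assumed to be bounded. In Section 5 this leads to Stein-type inequalities for convex test functions, from which Theorem \ref{main2} is deduced in Section 6. Section 7 contains examples.

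\section{Difference Operators}

For $S\subset[n]=\{1,\dots,n\}$, let $f^S$ be the conditional expectation of $f$ given $X_S=(X_i)_{i\in S}$, and let $\Lambda_S=\bigcup_{i\in S}\Lambda_i$. We write $\E_i$ for integration in $x_i$, and $\DD_if=f-\E_if$. Then
\begin{equation}\label{DDelta}
\DD_if=\int_{\Lambda_i}\Delta_\alpha f\,d\alpha,\qquad \Delta_\alpha f(x)=\DD_if(x)-\DD_if(x^\alpha)\quad(\alpha\in\Lambda_i).
\end{equation}
Let $|\Delta f|$ and $|\Delta^+f|$ be the norms of $\alpha\mapsto\Delta_\alpha f$ and $\alpha\mapsto(\Delta_\alpha f)_+$ in $L^2(\Lambda)$. Since $\DD_i$ is the orthogonal projection onto the Hoeffding components which involve $X_i$,
\begin{equation}\label{spectral}
\int_\Lambda\Delta_\alpha f\,d\alpha=\sum_kkf_k,\qquad \E|\Delta f|^2=2\sum_kk\,\E f_k^2 .
\end{equation}
This includes the Efron--Stein inequality $\operatorname{Var}f\le\frac12\E|\Delta f|^2$. The map $(x,(i,y))\mapsto(x^{(i,y)},(i,x_i))$ preserves $\mu\otimes d\alpha$ and reverses the sign of every first order difference. We refer to this as \emph{exchange symmetry}.

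It is convenient to work with the seminorm
$$[f]=\max\Big(2\operatorname{ess\,sup}\|\HH f\|_\Op,\ \max_i\|h_i\|_\infty\Big).$$

\begin{lemma}\label{finite}
Every $f\in L^2(\mu)$ is the $L^2$-limit of functions $\tilde f$ which are measurable with respect to products of finite partitions and satisfy $\E\tilde f=\E f$ and $[\tilde f]\le[f]$.
\end{lemma}

\begin{proof}
The function $f$ is measurable with respect to a product of countably generated $\sigma$-algebras. Take its conditional expectations $\tilde f$ along increasing finite partitions which generate them. If $u,v\in L^2(\Lambda)$ are constant on the cells, then $\langle\HH\tilde f(x)u,v\rangle$ is the average of $\langle\HH f\,u,v\rangle$ over the product cell containing $x$. Likewise, the first order kernels of $\tilde f$ are averages of the $h_i$.
\end{proof}

From now on, except in Section 3.1, at the end of Section 6 and in Section 7, \emph{all $\Omega_i$ are finite and all points have positive mass}.

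\begin{lemma}\label{basic}
Let $S\subset[n]$.
\begin{enumerate}
\item Fix $x_S$ and $v\in L^2(\Lambda_S)$. As a function of the remaining variables, $F=\int_{\Lambda_S}v(\alpha)\Delta_\alpha f\,d\alpha$ satisfies $|\Delta F|\le[f]\,|v|$.
\item For $a\in\R^n$ we have $|\sum_{i\ne j}a_ia_j\DD_i\DD_jf|\le[f]\,|a|^2$.
\item We have $[f^S]\le[f]$ and $[\sum_{k\ge1}f_k/k]\le[f]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\Delta_\beta F=2(\HH f\,v)(\beta)$ if $\beta\notin\Lambda_S$. For (2), test $2\HH f$ on the function which equals $a_i$ on $\Lambda_i$.

The kernel of $\HH f^S$ is the conditional expectation of that of $\HH f$ on $\Lambda_S\times\Lambda_S$, and it vanishes elsewhere. Hence
$$2|\langle\HH f^Su,v\rangle|\le[f]\,|u1_{\Lambda_S}|\,|v1_{\Lambda_S}|,$$
and $[f^S]\le[f]$ follows. Now let $S$ contain each index independently with probability $s$. The average of $f^S$ is $\sum_ks^kf_k$, with first order kernels $sh_i$. The average of $|u1_{\Lambda_S}||v1_{\Lambda_S}|$ is at most $s|u||v|$. Thus $[\sum_{k\ge1}s^kf_k]\le s[f]$. Divide by $s$ and integrate over $(0,1)$.
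\end{proof}

\section{Modified Logarithmic Sobolev Inequalities}

We write $\Ent(e^F)=\E Fe^F-\E e^F\log\E e^F$. Herbst's argument rests on the identity
\begin{equation}\label{herbst}
\Big(\frac{L(\theta)}\theta\Big)'=\frac{\Ent(e^{\theta F})}{\theta^2\,\E e^{\theta F}},\qquad L(\theta)=\log\E e^{\theta F}.
\end{equation}

\subsection{Proof of Proposition \ref{literal}}

We first show that for bounded $F$ on any product space,
\begin{equation}\label{mlsi}
\Ent(e^F)\le\frac\rho2\,\E|\dd F|^2e^F .
\end{equation}
(The constant in \cite[Proposition 3.2]{GS} is $2$ in place of $\rho$.) For all real $a$,
$$ae^a-e^a+1\le\frac\rho4a^2(1+e^a).$$
Indeed, for $a\le0$ the left side is $a^2\int_0^1se^{sa}ds\le a^2(\frac16+\frac13e^a)\le\frac14a^2(1+e^a)$. For $a\ge0$, comparing Taylor coefficients bounds it by $\frac14a^2(1+e^a)+\frac1{12}a^3$, and $a\le\frac3{10}(1+e^a)$.

By tensorization of entropy it suffices to prove \eqref{mlsi} for $n=1$, and we may assume $\E F=0$. Then $\Ent(e^F)\le\E(Fe^F-e^F+1)$. On the other hand, $|\dd F|^2=\frac12(F^2+\E F^2)$ and $\E e^F\ge1$ give $\E|\dd F|^2e^F\ge\frac12\E F^2(1+e^F)$. This proves \eqref{mlsi}.

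Let $u=|\dd f|$. By \cite[Proposition 5.2]{GS}, $\E u^2\le\E\|\dd^{(2)}f\|_\HS^2\le b^2$. From \eqref{mlsi} and \eqref{herbst} we get $\E e^{su}\le\exp(s\E u+\rho s^2/2)$ for all real $s$. Fix $0<\lambda<1/\rho$, put $v=b^2+\rho$, and integrate in $s$ against the law $N(0,\lambda)$. This gives
$$\log\E e^{\lambda u^2/2}\le-\frac12\log(1-\rho\lambda)+\frac{\lambda b^2}{2(1-\rho\lambda)}\le\frac{\lambda v}{2(1-\rho\lambda)} .$$
Let $H=\Ent(e^{\lambda f})/\E e^{\lambda f}$. By \eqref{mlsi} and the variational formula for the entropy,
$$H\le\rho\lambda\,\frac{\E(\lambda u^2/2)e^{\lambda f}}{\E e^{\lambda f}}\le\rho\lambda\Big(H+\frac{\lambda v}{2(1-\rho\lambda)}\Big).$$
Hence $H/\lambda^2\le\rho v/(2(1-\rho\lambda)^2)$. Integrating \eqref{herbst}, for $f$ and for $-f$, proves \eqref{litlap}.

Finally, choose $1/\lambda=\rho+\sqrt{\rho v/(2\log2)}$, let $D$ be the right side of \eqref{litlap}, and set $K=(1+D/\log2)/\lambda$. Jensen's inequality gives $\E e^{|f|/K}\le(2e^D)^{1/(K\lambda)}=2$. It remains to note that $K=\rho+\sqrt{2\rho v/\log2}\le3+2b$. \qed

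\subsection{Self-Bounding Functions}

For the main theorems we use the one-sided inequality
\begin{equation}\label{mlsiplus}
\Ent(e^F)\le\E|\Delta^+F|^2e^F,
\end{equation}
see \cite[Proposition 4.1]{GS} or \cite[Chapter 6]{BLM}. Together with \eqref{herbst}, it shows that
\begin{equation}\label{subg}
|\Delta F|\le K\quad\Longrightarrow\quad\log\E e^{\theta(F-\E F)}\le K^2\theta^2\quad(\theta\in\R).
\end{equation}
The following variant is also standard, cf.\ \cite{BG,BLM}.

\begin{lemma}\label{selfb}
Let $Q\ge0$, $A>0$ and $|\theta|\le1/(2A)$. If $\Ent(e^{sQ})\le As^2\,\E Qe^{sQ}$ for all $s$ between $0$ and $\theta$, then $\log\E e^{\theta(Q-\E Q)}\le2A\theta^2\,\E Q$.
\end{lemma}

\begin{proof}
With $L(s)=\log\E e^{sQ}$, we have $(L(s)/s)'\le AL'(s)$ by \eqref{herbst}. For either sign of $\theta$, integration gives $(1-A\theta)L(\theta)\le\theta\,\E Q$.
\end{proof}

Convexity alone usually yields upper tail bounds. In the next lemma, smoothness provides the lower tail as well.

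\begin{lemma}\label{convex}
Let $u$ map $\Omega$ into a Euclidean space, with $|\Delta\langle v,u\rangle|\le|v|$ for every vector $v$. Let $\Theta\ge0$ be convex with $1$-Lipschitz gradient, and $Q=\Theta(u)$. Then
$$\log\E e^{\theta(Q-\E Q)}\le24\,\theta^2\,\E Q,\qquad|\theta|\le1/24 .$$
\end{lemma}

\begin{proof}
By \eqref{DDelta} we have $|\DD_iu|\le1$, and hence $|\Delta_\alpha u|\le2$. Put $l_\alpha=\langle\nabla\Theta(u),\Delta_\alpha u\rangle$. The assumptions on $\Theta$ imply $|\nabla\Theta|^2\le2\Theta$, and so
$$\int_\Lambda l_\alpha^2\,d\alpha\le2Q,\qquad l_\alpha-2\le\Delta_\alpha Q\le l_\alpha .$$
In particular $|\Delta^+Q|^2\le2Q$, so that $\Ent(e^{sQ})\le2s^2\,\E Qe^{sQ}$ for $s>0$.

For $-1/24\le s<0$, \eqref{mlsiplus} bounds $\Ent(e^{sQ})/s^2$ by $\E e^{sQ}\int(\Delta_\alpha Q)_-^2d\alpha$. Where $\Delta_\alpha Q<-4$ we have $|\Delta_\alpha Q|\le2|l_\alpha|$, so this part contributes at most $8\,\E Qe^{sQ}$. By exchange symmetry, the other part equals
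$$\E\int_\Lambda e^{s(Q-\Delta_\alpha Q)}(\Delta_\alpha Q)^21_{\{0<\Delta_\alpha Q\le4\}}\,d\alpha\le2e^{1/6}\,\E Qe^{sQ}.$$
Thus Lemma \ref{selfb} applies with $A=12$.
\end{proof}

\section{Exponential Inequalities}

The Hessian controls how $\DD_jf$ depends on the variables other than $x_j$. It gives no direct control of the dependence on $x_j$ itself. We deal with this through the conditional first order kernels
$$h_j^S=\DD_jf^{S\cup\{j\}},\qquad j\notin S .$$
Given $X_S$, these are independent and centered.

Let $J$ be disjoint from $S$. Consider product measures $\nu=\otimes_{j\in J}\nu_j$ with positive densities $d_j=d\nu_j/d\mu_j$, and let $H(\nu)=\sum_j\int d_j\log d_j\,d\mu_j$. Define two functions of $x_S$ by
$$u_\nu=\int f^{S\cup J}d\nu-f^S,\qquad\ell_\nu=\sum_{j\in J}\int h_j^S\,d\nu_j .$$

\begin{lemma}\label{meanfield}
If $[f]\le1$, then $|u_\nu-\ell_\nu|\le H(\nu)$ and $|\Delta u_\nu|\le\pi\sqrt{H(\nu)}$.
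\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3) we may assume $f=f^{S\cup J}$. For $0\le s\le1$, put
$$\nu^s=\bigotimes_{j\in J}\big((1-s)\mu_j+s\nu_j\big),\qquad a_j^s=\frac{d_j-1}{1-s+sd_j},$$
$$I(s)=\int|a^s|^2d\nu^s=\sum_j\int\frac{(d_j-1)^2}{1-s+sd_j}\,d\mu_j .$$
The function $s\mapsto H(\nu^s)$ vanishes at $0$ together with its derivative, and its second derivative is $I$. So $H(\nu)=\int_0^1(1-s)I(s)\,ds$. Since $\nu_j-\mu_j$ has total mass zero,
$$\frac d{ds}\int f\,d\nu^s=\int\sum_ja_j^s\,\DD_jf\,d\nu^s,\qquad
\frac{d^2}{ds^2}\int f\,d\nu^s=\int\sum_{i\ne j}a_i^sa_j^s\,\DD_i\DD_jf\,d\nu^s .$$
The first derivative at $s=0$ is $\ell_\nu$. By Lemma \ref{basic}(2), the second derivative is at most $I(s)$ in absolute value. Taylor's formula gives the first claim.

Next, integrate the first derivative over $s$ and apply Lemma \ref{basic}(1), with the variables in $J$ fixed. This gives $|\Delta u_\nu|\le\int_0^1\sqrt{I(s)}\,ds$. The function $(1-s)I(s)$ is non-increasing, so $s(1-s)I(s)\le H(\nu)$. As $\int_0^1(s(1-s))^{-1/2}ds=\pi$, the second claim follows.
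\end{proof}

\begin{lemma}\label{thin}
If $[f]\le1$, $|a|\le1/7$ and $0\le\varepsilon\le1$, then
$$\E\prod_{j\notin S}\Big(1+\varepsilon\big(\E_je^{ah_j^S}-1\big)\Big)\le\exp\Big(C\varepsilon\sum_{j\notin S}\E(h_j^S)^2\Big).$$
\end{lemma}

\begin{proof}
Replacing $f$ by $-f$ if necessary, we assume $a>0$. For fixed $x_j$, regard $w=h_j^S$ as a function of $x_S$. Its mean is $h_j(x_j)$, and $|\Delta w|\le1$ by Lemma \ref{basic}. Thus $\E w^2\le3/2$. Lemma \ref{convex} with $\Theta(w)=w^2/2$ gives $\E e^{w^2/48}\le\exp(\E w^2/24)\le1+C\,\E w^2$. Using $w^2e^{|w|}\le C(e^{w^2/48}-1)$ and integrating in $x_j$, we obtain
\begin{equation}\label{single}
\E(h_j^S)^2\le\tfrac32,\qquad \E(h_j^S)^2e^{|h_j^S|}\le C\,\E(h_j^S)^2 .
\end{equation}

Fix $J\subset S^c$, and define the following functions of $x_S$, with $\sup\emptyset=0$:
$$A=\sum_{j\in J}\E_j(h_j^S)^2e^{|h_j^S|},\qquad T=\sup_{\nu:\,H(\nu)>0}\frac{(u_\nu-2H(\nu))_+}{\sqrt{H(\nu)}} .$$
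The variational formula for the entropy reads
\begin{equation}\label{gibbs}
\sum_{j\in J}\log\E_je^{sh_j^S}=\sup_\nu\big(s\ell_\nu-H(\nu)\big).
\end{equation}
For $0<s\le1$, the left side is at most $s^2A/2$. The choice $1/s=1+\sqrt{A/(2H(\nu))}$ yields $\ell_\nu\le H(\nu)+\sqrt{2AH(\nu)}$. By Lemma \ref{meanfield}, it follows that $T^2\le2A$.

The same lemma shows that $T$ is a supremum of functions $F$ with $|\Delta F|\le\pi$. Hence $|\Delta^+T|\le\pi$ and $|\Delta^+T^2|^2\le4\pi^2T^2$. Since $a^2/2\le1/(8\pi^2)$, we get from \eqref{mlsiplus} and Lemma \ref{selfb} that
$$\log\E e^{a^2T^2/2}\le a^2\,\E T^2\le\E A .$$
On the other hand, $\ell_\nu\le T\sqrt{H(\nu)}+3H(\nu)$, so that
$$a\ell_\nu-H(\nu)\le aT\sqrt{H(\nu)}-\tfrac12H(\nu)\le\tfrac12a^2T^2 .$$
Combining this with \eqref{gibbs} and \eqref{single}, we arrive at
$$\E\prod_{j\in J}\E_je^{ah_j^S}\le\exp\Big(C\sum_{j\in J}\E(h_j^S)^2\Big).$$

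Now average over a random set $J$ which contains each $j\notin S$ independently with probability $\varepsilon$. The left side becomes that of the lemma. The right side becomes $\prod_j\big(1+\varepsilon(\exp(C\E(h_j^S)^2)-1)\big)$, and the first bound in \eqref{single} completes the proof.
\end{proof}

For $R\ge1$, let $\mathcal C_R$ be the class of convex functions $\psi\colon\R^2\to[0,\infty)$ with $\psi(0)=0$ whose gradient is $1$-Lipschitz and bounded by $R$. Its largest element is
$$\omega(w)=\begin{cases}|w|^2/2,&|w|\le R,\\ R|w|-R^2/2,&|w|>R,\end{cases}$$
which satisfies $\omega(w+w')\le2\omega(w)+2\omega(w')$. For a pair of functions $F=(f,g)$, we put $\mathcal E(F)=\E|\Delta f|^2+\E|\Delta g|^2$.

\begin{proposition}\label{energy}
Let $F=(f,g)$ with $[f],[g]\le1/2$, let $\psi\in\mathcal C_R$, and set $Q=\int_\Lambda\psi(\Delta_\alpha F)\,d\alpha$. Then
$$\log\E e^{\theta(Q-\E Q)}\le C\theta^2\mathcal E(F),\qquad|\theta|\le c/R .$$
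\end{proposition}

\begin{proof}
Write $\mathcal E=\mathcal E(F)$, $L(\theta)=\log\E e^{\theta Q}$ and $q_j=\int_{\Lambda_j}\psi(\Delta_\alpha F)\,d\alpha$. Note that $\E Q\le\mathcal E/2$.

We split the coordinates at random, as in the usual decoupling of quadratic forms (see e.\,g.\ \cite{RV}). Let $\mathbf E_I$ denote the uniform average over all $I\subset[n]$, and put
$$U_I=\sum_{j\in I}(q_j-q_j^I),\qquad V_I=\sum_{j\notin I}\big(q_j^{I\cup\{j\}}-q_j^I\big).$$
We have $\mathbf E_I\sum_{j\in I}q_j^I=\mathbf E_I\sum_{j\notin I}q_j^{I\cup\{j\}}$ and $(U_{I^c})^I=\sum_{j\notin I}(q_j^I-\E q_j)$. Therefore
\begin{equation}\label{decouple}
Q-\E Q=2\,\mathbf E_I\big(U_I+V_I+(U_{I^c})^I\big).
\end{equation}

\emph{The terms involving $U$.} Fix $x_I$. By Lemma \ref{basic}(1), the map $x_{I^c}\mapsto(\Delta_\alpha F)_{\alpha\in\Lambda_I}\in L^2(\Lambda_I;\R^2)$ satisfies the assumption of Lemma \ref{convex}. With $\Theta(u)=\int_{\Lambda_I}\psi(u(\alpha))\,d\alpha$, that lemma gives $\E(e^{\theta U_I}\mid X_I)\le\exp(24\theta^2Q^I)$. By Jensen's inequality,
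\begin{equation}\label{Ubound}
\log\E e^{\theta U_I}\le L(24\theta^2),\qquad\log\E e^{\theta(U_{I^c})^I}\le L(24\theta^2).
\end{equation}

\emph{The term $V_I$.} For $j\notin I$, let $\xi_j=q_j^{I\cup\{j\}}$ and $\mathbf h_j=\DD_jF^{I\cup\{j\}}$. Then $V_I=\sum_j(\xi_j-\E_j\xi_j)$, and the summands are independent given $X_I$. By \eqref{DDelta},
$$q_j\le2\omega(\DD_jF)+2\E_j\omega(\DD_jF),\qquad\omega(\DD_jF)\le2\omega(\mathbf h_j)+|\DD_jF-\mathbf h_j|^2 .$$
Given $X_{I\cup\{j\}}$, the last term has mean at most $1/4$, by Lemma \ref{basic}(1) and the Efron--Stein inequality. Thus
$$0\le\xi_j\le1+4\omega(\mathbf h_j)+4\E_j\omega(\mathbf h_j).$$
So either $\xi_j\le2$ or $\xi_j\le8\omega(\mathbf h_j)+8\E_j\omega(\mathbf h_j)$. By symmetrization and convexity,
$$\E_je^{\theta(\xi_j-\E_j\xi_j)}\le\E_j\cosh(2\theta\xi_j)\le C\theta^2\,\E_j\xi_j+\E_j\cosh\big(32\theta\omega(\mathbf h_j)\big).$$
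Let $a=1/35$ and $32|\theta|R\le a/2$. As $\omega(w)\le\min(|w|^2,R|w|)$, for $w=(w_1,w_2)$ we have
$$\cosh(32\theta\omega(w))-1\le C\theta^2|w|^4e^{a|w|/2}\le C\theta^2\sum_{k=1,2}(\cosh(aw_k)-1).$$
Let $h_{j,1},\dots,h_{j,4}$ be the two components of $\mathbf h_j$ and their negatives. They are centered in $x_j$, so $\E_je^{ah_{j,k}}\ge1$. With $\varepsilon=C\theta^2\le1$, we conclude that
$$\E(e^{\theta V_I}\mid X_I)\le e^{\varepsilon Q^I}\prod_{k=1}^4\prod_{j\notin I}\Big(1+\varepsilon\big(\E_je^{ah_{j,k}}-1\big)\Big).$$
Apply H\"older's inequality to these five factors. By Jensen's inequality, $(1+\varepsilon(\E_je^{ah}-1))^5\le1+\varepsilon(\E_je^{5ah}-1)$, so Lemma \ref{thin} applies. Since $\sum_j\E|\mathbf h_j|^2\le\mathcal E$, it gives
\begin{equation}\label{Vbound}
\log\E e^{\theta V_I}\le L(C\theta^2)+C\theta^2\mathcal E .
\end{equation}

\emph{Conclusion.} The functional $G\mapsto\log\E e^G$ is convex, and $L$ is non-decreasing. Hence \eqref{decouple}, \eqref{Ubound} and \eqref{Vbound} show that for $|\theta|\le c/R$,
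\begin{equation}\label{boot}
L(\theta)-\theta\,\E Q\le L(C\theta^2)+C\theta^2\mathcal E\le C|\theta|L(|\theta|)+C\theta^2\mathcal E .
\end{equation}
Here we took $c$ so small that $C|\theta|\le1/2$, and used that $L$ is convex with $L(0)=0$. Applied to $|\theta|$, \eqref{boot} gives $L(|\theta|)\le C|\theta|\mathcal E$. Inserting this into \eqref{boot} finishes the proof.
\end{proof}

\section{Relating Second Order Differences to the Variance}

A centered Gaussian variable $f$ satisfies Stein's identity $\E f\eta(f)=\sigma^2\,\E\eta'(f)$. We now prove an approximate version of it. Averaging over random subsets follows an idea of Chatterjee \cite{C1}, and the use of a symmetric majorant of an antisymmetric function comes from Q.-M.~Shao and Z.-S.~Zhang \cite{SZ,Z}. We choose the majorant to be smooth away from the origin, and truncate it so that Proposition \ref{energy} applies.

\begin{proposition}\label{stein}
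Let $\E f=0$, $\E f^2=\sigma^2$, $[f]\le1/4$ and $p\ge2$. There are functions $W,\Gamma^+,\Gamma^-$ on $\Omega$ with
$$\|W\|_p\le Cp,\qquad\|\Gamma^\pm-\sigma^2\|_p\le C(\sigma\sqrt p+p),$$
such that for every convex $\eta\colon\R\to\R$, with left derivative $\eta'$,
\begin{equation}\label{sandwich}
\E\,\eta'(f)\Gamma^-\le\E(f-W)\eta(f)\le\E\,\eta'(f)\Gamma^+ .
\end{equation}
\end{proposition}

\begin{proof}
Put $g=\sum_{k\ge1}(1+1/k)f_k$ and $F=(f,g)$. By Lemma \ref{basic}(3), $[f^S],[g^S]\le1/2$ for all $S$. Choose $s$ uniformly in $[0,1]$, let $S$ contain each index independently with probability $s$, and denote the average over $S$ by $\mathbf E_S$. A given set of $k$ indices lies in $S$ with probability $1/(k+1)$. So $\mathbf E_Sg^S=\sum_kf_k/k$, and \eqref{spectral} gives
\begin{equation}\label{repr}
f=\mathbf E_S\int_\Lambda\Delta_\alpha g^S\,d\alpha,\qquad
\mathbf E_S\,\mathcal E(F^S)=2\sum_{k\ge1}\Big(\frac k{k+1}+\frac{k+1}k\Big)\E f_k^2\le5\sigma^2 .
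\end{equation}

Let $R=\max(1,\sigma/\sqrt p)$. Fix a smooth even function $\chi\colon\R^2\to[0,1]$ which equals $1$ near the origin and vanishes outside the unit disc. For $w=(w_1,w_2)$, set
$$\gamma^\pm(w)=\tfrac12(w_2\pm|w|)\chi(w/R),\qquad\gamma^0(w)=w_2(1-\chi(w/R)).$$
Then $\gamma^-\le0\le\gamma^+$ and $\gamma^\pm(w)-\gamma^\pm(-w)=w_2-\gamma^0(w)$. Define
$$W=\mathbf E_S\int_\Lambda\gamma^0(\Delta_\alpha F^S)\,d\alpha,\qquad
\Gamma^\pm=\mathbf E_S\int_\Lambda\Delta_\alpha f\;\gamma^\pm(\Delta_\alpha F^S)\,d\alpha .$$
By \eqref{repr} and exchange symmetry, for either sign,
$$\E(f-W)\eta(f)=\mathbf E_S\,\E\int_\Lambda\Delta_\alpha(\eta\circ f)\,\gamma^\pm(\Delta_\alpha F^S)\,d\alpha .$$
Since $\Delta_\alpha(\eta\circ f)\le\eta'(f)\Delta_\alpha f$, this proves \eqref{sandwich}. For affine $\eta$ there is equality, whence
\begin{equation}\label{means}
\E W=0,\qquad\E\Gamma^\pm=\sigma^2-\E Wf .
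\end{equation}

We turn to the moment bounds. Let $\Psi(w)$ be one of the functions $w_1\gamma^\pm(w)$ and $R\gamma^0(w)$. It has the form $R^2\Psi_1(w/R)$, where $\Psi_1$ does not depend on $R$, vanishes at $0$ together with its gradient, and is linear outside the unit disc. Moreover, $\nabla\Psi_1$ is Lipschitz with some absolute constant $K$. The Hessian of $\omega$ is the identity on $\{|w|<R\}$, so $\Psi+K\omega$ is convex and $(\Psi+K\omega)/(2K)\in\mathcal C_R$. Apply Proposition \ref{energy} to this function and to $\omega$. By the Cauchy--Schwarz inequality, $G=\int\Psi(\Delta_\alpha F^S)\,d\alpha$ satisfies
\begin{equation}\label{lapS}
\log\E e^{\theta(G-\E G)}\le C\theta^2\mathcal E(F^S),\qquad|\theta|\le c/R .
\end{equation}

The integral in the definition of $\Gamma^\pm$ is the sum of such a $G$ and of
$$N=\int_{\Lambda_S}(\Delta_\alpha f-\Delta_\alpha f^S)\,\gamma^\pm(\Delta_\alpha F^S)\,d\alpha .$$
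For fixed $x_S$, $N$ is a centered function of the other variables. By Lemma \ref{basic}(1) and $(\gamma^\pm)^2\le2\omega$, it satisfies $|\Delta N|^2\le Q:=\int\omega(\Delta_\alpha F^S)\,d\alpha$. So \eqref{subg} and Proposition \ref{energy} give
$$\log\E e^{\theta N}\le\log\E e^{\theta^2Q}\le C\theta^2\mathcal E(F^S),\qquad|\theta|\le c/R .$$

Combine this with \eqref{lapS} and average over $S$, using the convexity of $G\mapsto\log\E e^G$ and \eqref{repr}. Each of the functions $D=\Gamma^\pm-\E\Gamma^\pm$ and $D=RW$ then satisfies $\log\E e^{\theta D}\le C\theta^2\sigma^2$ for $|\theta|\le c/R$. Consequently,
$$\|D\|_2\le C\sigma,\qquad\|D\|_p\le C(\sigma\sqrt p+Rp).$$
In particular, $|\E\Gamma^\pm-\sigma^2|\le C\sigma^2/R$ by \eqref{means}. The claimed bounds follow from $\sigma/R\le\sqrt p$ and $Rp\le\sigma\sqrt p+p$.
\end{proof}

\section{Proof of the Main Theorems}

It suffices to prove Theorem \ref{main2}. After dividing $f$ by $8$, we may assume that $[f]\le1/4$. We may also assume $\sigma>0$. In the first three steps, $\Omega$ is finite.

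\emph{Step 1: Moments.} Apply \eqref{sandwich} with $\eta(w)=w_+^{p-1}$, $p\ge2$. H\"older's inequality gives $\|f_+\|_p^2\le p\|\Gamma^+\|_p+\|W\|_p\|f_+\|_p$. The same argument applies to $-f$, and so
\begin{equation}\label{moments}
\|f\|_p\le C(\sigma\sqrt p+p),\qquad p\ge2 .
\end{equation}

\emph{Step 2: A differential inequality.} Let $Y=f/\sigma$, $\delta=1/\sigma$ and $\tau=c_1\sigma$, where $c_1$ is a small constant. In proving \eqref{cramer}, we may assume $\tau\ge2$. For $t\ge0$, put $m_0(t)=\mu(Y>t)$ and $m_k(t)=\E(Y-t)_+^k$ for $k=1,2$. Define
$$G(t)=\E Y(Y-t)_+=m_2+tm_1,\qquad M(t)=tG+m_1=tm_2+(1+t^2)m_1 .$$
Since $m_2'=-2m_1$ and $m_1'=-m_0$ almost everywhere,
\begin{equation}\label{ode}
M'+tM=(1+t^2)(G-m_0).
\end{equation}

Let $0\le t\le\tau$. Apply Proposition \ref{stein} with $p=2+t^2\le\sigma^2$ and $\eta(w)=(w-\sigma t)_+$. By H\"older's inequality and $m_2\le1$,
$$|G-m_0|\le C\delta\big(\sqrt p\,m_0^{1-1/p}+p\,m_1^{1-2/p}\big).$$
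For $0\le x\le1$ we have $x^{1-1/p}\le x^{1-2/p}\le e^2(x+e^{-p})$. Hence
$$|G-m_0|\le C\delta\big((1+t)m_0+(1+t^2)m_1+e^{-3t^2/4}\big).$$
Insert $m_0\le G+|G-m_0|$. If $c_1$ is small, the second summand can be absorbed on the left. Using $tm_1\le G$ for $t\ge1$, and $G,m_1\le1$ for $t\le1$, we get
\begin{equation}\label{Gm}
|G-m_0|\le C\delta\big(tG+e^{-3t^2/4}\big),\qquad0\le t\le\tau .
\end{equation}

Set $r=M/\varphi$. By \eqref{ode}, \eqref{Gm} and $tG\le M$,
$$|r'|\le B'\cdot\big(r+e^{-t^2/4}\big),\qquad\text{where } B(t)=C\delta(t+t^3/3).$$
We now fix $c_1$ so small that
\begin{equation}\label{Bsmall}
B(s)-B(t)\le1+(s^2-t^2)/8,\qquad0\le t\le s\le\tau .
\end{equation}
Then $\int_0^\tau B'e^{B-t^2/4}dt\le C\delta$. Integrating the derivatives of $e^{\pm B}r$ gives
\begin{equation}\label{gronwall}
(r_0-C\delta)_+\,e^{-B(t)}\le r(t)\le(r_0+C\delta)\,e^{B(t)},\qquad0\le t\le\tau .
\end{equation}
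Here $r_0=r(0)=\sqrt{\pi/2}\;\E|Y|\le2$, since $Y$ is centered.

\emph{Step 3: Proof of \eqref{cramer}.} We have $G=(tM+m_2)/(1+t^2)$ and $(m_2/(1+t^2))'=-2M/(1+t^2)^2$. Therefore
$$G(t)=\frac{tM(t)}{1+t^2}+\int_t^\tau\frac{2M(s)}{(1+s^2)^2}\,ds+\frac{m_2(\tau)}{1+\tau^2}.$$
The Gaussian counterpart, which is checked by differentiation, is
$$\bPhi(t)=\frac{t\varphi(t)}{1+t^2}+\int_t^\infty\frac{2\varphi(s)}{(1+s^2)^2}\,ds .$$
Dividing the last two terms by $\bPhi(t)$ defines a probability measure $\pi_t$ on $[t,\infty)$, with an atom at $t$. For $s\ge t$ it satisfies
$$\pi_t((s,\infty))\le\bPhi(s)/\bPhi(t)\le e^{-(s^2-t^2)/2}.$$

Let $t\le\tau/2$. Since $m_2(\tau)\le M(\tau)$ and $\varphi(\tau)/(1+\tau^2)\le\bPhi(\tau)$, we obtain from \eqref{Bsmall} and \eqref{gronwall} that
$$0\le\frac{G(t)}{\bPhi(t)}-\int_{[t,\tau]}r\,d\pi_t\le r(\tau)\frac{\bPhi(\tau)}{\bPhi(t)}\le Ce^{-\tau^2/4}\le C\delta .$$
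Also $\pi_t((\tau,\infty))\le C\delta$. By Fubini's theorem and \eqref{Bsmall},
$$\int_{[t,\tau]}\big(e^{B(s)-B(t)}-1\big)\pi_t(ds)\le C\delta\int_t^\infty(1+s^2)e^{-3(s^2-t^2)/8}ds\le C\delta(1+t).$$
Together with \eqref{gronwall} and $1-e^{-x}\le e^x-1$, these estimates give
\begin{align*}
G(t)/\bPhi(t)&\le(r_0+C\delta)\big(1+C\delta(1+t)\big)e^{B(t)},\\
G(t)/\bPhi(t)&\ge(r_0-C\delta)_+\big(1-C\delta(1+t)\big)e^{-B(t)} .
\end{align*}

At $t=0$ this says $|2\E Y_+^2-r_0|\le C\delta$. The same holds for $-Y$, with the same $r_0$. As $\E Y^2=1$, we find $|r_0-1|\le C\delta$. Hence, if $1+t\le c\sigma$ with $c$ small enough,
$$|\log(G(t)/\bPhi(t))|\le B(t)+C\delta(1+t)\le C\delta(1+t)^3 .$$
By \eqref{Bsmall}, the first of these bounds also gives $e^{-3t^2/4}\le CG(t)$. So \eqref{Gm} yields $|m_0/G-1|\le C\delta(1+t)$, and \eqref{cramer} follows.

\emph{Step 4: The coupling.} By Lemma \ref{finite}, \eqref{moments} and \eqref{cramer} extend to arbitrary product spaces. For \eqref{moments} this is Fatou's lemma. For \eqref{cramer}, with a smaller $c$, pass to the limit at the continuity points of $t\mapsto\mu(f>\sigma t)$ and use right continuity.

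What remains is the usual passage from moderate deviations to quantiles, cf.\ \cite{MZ}. Let $q$ be the quantile function of $Y$. By randomizing at the atoms of $Y$, we find a standard normal variable $Z$ on $\Omega\times[0,1]$ with $Y=q(\Phi(Z))$. We have to show that
\begin{equation}\label{quant}
|q(\Phi(z))-z|\le C\delta(1+z^2)
\end{equation}
for almost every $z$. Replacing $f$ by $-f$, it is enough to consider $z\ge0$.

Suppose first that $1+z\le c_2\sigma$. Put $\epsilon=K\delta(1+z)^2$, where $K$ is a large constant and $c_2\le1/(2K)$ is small. For $|s-z|\le\epsilon$, we have $\frac12(1+z)\le1+s\le\frac32(1+z)$. Estimate \eqref{cramer} holds at all these $s$; for $-\frac12\le s<0$ it follows from the estimate for $-f$. Also, $\varphi(s)/\bPhi(s)\ge c(1+s)$ for $s\ge-\frac12$. Thus
\begin{align*}
\log\big(\mu(Y>z+\epsilon)/\bPhi(z)\big)&\le(C-cK)\,\delta(1+z)^3,\\
\log\big(\mu(Y>z-\epsilon)/\bPhi(z)\big)&\ge(cK-C)\,\delta(1+z)^3,
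\end{align*}
with $c$ and $C$ independent of $K$. Choosing $K>C/c$ gives $|q(\Phi(z))-z|\le\epsilon$.

Now suppose that $1+z>c_2\sigma$, and let $p=2+z^2$. By Markov's inequality,
$$\mu(|f|>e\|f\|_p)\le e^{-p}<\varphi(z+1)\le\bPhi(z).$$
Hence \eqref{moments} gives $\sigma|q(\Phi(z))|\le e\|f\|_p\le C(1+z^2)$. Since also $\sigma z\le C(1+z^2)$, \eqref{quant} holds in this case too. This proves \eqref{coupling}, and \eqref{expmom} is immediate. \qed

\section{Applications}

\subsection{Functions on the Discrete Cube}

Let $X_1,X_2,\dots$ be independent Rademacher variables. The following examples justify the remarks on optimality made in the introduction.

The sum $f=X_1X_2+X_3X_4+\ldots$ with $N$ terms satisfies \eqref{cond}, and $\sigma^2=N$. It is integer-valued, so $\E|f-\sigma Z|\ge c$ under every coupling. Since $|f|\le\sigma^2$, every coupling also has $|f-\sigma Z|\ge Z^2/9$ on the event $2\sigma\le Z\le3\sigma$. Thus neither term on the right of \eqref{coupling} can be improved.

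For $f=\sigma X_1X_2$, the function $|\dd f|$ is constant, so \eqref{GScond} holds with $b^2=2\sigma^2$. Here $|f|=\sigma$, which shows that the linear order in $b$ in Proposition \ref{literal} is necessary. Moreover, $|f-\sigma Z|\ge\sigma\big||Z|-1\big|$, so \eqref{GScond} does not imply \eqref{expmom}.

Conversely, consider the cyclic sum $f=\frac12\sum_{i=1}^nX_iX_{i+1}$ with $n$ divisible by $4$, an example from \cite{BGS}. It satisfies \eqref{cond}, while $|\dd|\dd f||=\sqrt{n/2}$ at the point $(1,1,-1,-1,\dots)$.

Finally, $f=\frac1n\sum_{i<j}X_iX_j$ satisfies \eqref{GScond} with $b=1$, because $|\dd|\dd f||\le\|\dd^{(2)}f\|_\HS$ on the cube \cite[proof of Proposition 6.2]{GS}. It converges in law to $(Z^2-1)/2$, whose Laplace transform is infinite at $\lambda=1$. So \eqref{litlap} fails for every $\rho<1$.

\subsection{Functions of Bounded Random Variables}

Let $X_1,\dots,X_n$ be independent with values in $[-1,1]$. If they are centered and $A=(a_{ij})$ is symmetric with zero diagonal, then $f=\sum_{i<j}a_{ij}X_iX_j$ has $\|\HH f\|_\Op\le2\|A\|_\Op$. Theorem \ref{main} gives
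$$|f-\sigma Z|\le C\|A\|_\Op(1+Z^2),$$
a two-sided form of the Hanson--Wright inequality. The signs in $\HH f$ matter here. If $\sqrt n A$ is a symmetric Hadamard matrix with its diagonal deleted, then $\|A\|_\Op\le2$. For Rademacher variables, however, $\|\dd^{(2)}f\|_\Op$ and $\sup\dd_if$ are both of order $\sqrt n$.

In the last example, $f$ need not be a polynomial, and each summand may depend on all the variables.

\begin{example}
Let $A$ be an $N\times n$ matrix with $\|A\|_\Op\le1$. Let $g_1,\dots,g_N\in\mathcal C^4(\R)$ have derivatives of orders $2$, $3$ and $4$ bounded by $1$, and set $f=\sum_kg_k((AX)_k)$. If $\sigma^2$ is the variance of $f-f_0-f_1$, there is a standard normal variable $Z$ such that
$$|f-f_0-f_1-\sigma Z|\le C(1+Z^2).$$
\end{example}

\begin{proof}
As $\HH(f_0+f_1)=0$, it suffices to show that $\|\HH f\|_\Op\le C$. Fix $x$ and let $w=Ax$. For $\alpha=(i,y)$, put
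$$s_{k\alpha}=a_{ki}(y-x_i),\qquad t_{k\alpha}=\int_0^{s_{k\alpha}}\big(g_k''(w_k+u)-g_k''(w_k)\big)du .$$
Then $|t_{k\alpha}|\le s_{k\alpha}^2\le4a_{ki}^2$. We have
$$|g_k''(w_k+u+v)-g_k''(w_k+u)-g_k''(w_k+v)+g_k''(w_k)|\le|uv| .$$
Integrating in $u$ and $v$, we find for $\alpha$ and $\beta$ belonging to different coordinates that
$$\Big|\Delta_\alpha\Delta_\beta f-\sum_k\big(g_k''(w_k)s_{k\alpha}s_{k\beta}+t_{k\alpha}s_{k\beta}+s_{k\alpha}t_{k\beta}\big)\Big|\le\sum_ks_{k\alpha}^2s_{k\beta}^2 .$$
As an operator from $L^2(\Lambda)$ to $\R^N$, $(s_{k\alpha})$ has norm at most $2$. The matrix $(a_{ki}^2)$ has row and column sums at most $1$. So by the Schur test, $(t_{k\alpha})$ and $(s_{k\alpha}^2)$ have norm at most $4$. Both sums over $k$ are therefore kernels of operators of norm at most $C$. Deleting the diagonal blocks at most doubles an operator norm, and the claim follows.
\end{proof}

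\end{document}
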